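\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{undec}{Undecidability Theorem~\ref{thm:undec}}
\newtheorem*{hard}{Hardness Theorem~\ref{thm:hard}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\rot{\operatorname{rot}}
\newcommand\NEXP{\mathsf{NEXP}}

\title{Ziggurats of positive words are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We embed periodic tiling problems in the Calegari--Walker ziggurats of positive words in the free group of rank two. As a result there is a single positive word for which no algorithm decides whether a rational line segment meets its ziggurat, and another whose ziggurat is $\NEXP$-complete to evaluate. In particular, the Jankins--Neumann formula for the word $ab$ has no analog for general positive words.
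\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $G$ for the group of homeomorphisms of $\R$ commuting with $z:x\mapsto x+1$, and $\rot:G\to\R$ for the real-valued rotation number. Given a word $w$ in the letters $a,b$, let $R(w;r,s)$ be the largest value of $\rot(w)$ over all $a,b\in G$ with $\rot(a)=r$ and $\rot(b)=s$. The graph of $R(w;\cdot,\cdot)$ in $\R^3$ is the \emph{ziggurat} of $w$. A word is \emph{positive} if neither $a^{-1}$ nor $b^{-1}$ occurs in it.

We show that ziggurats of positive words have no effective global description.

\begin{undec}
There is a positive word $w$ for which no algorithm decides, given two points of $\mathbb Q^3$, whether the open segment between them meets the ziggurat of $w$.
\end{undec}

The word is fixed here, and only the segment varies.

\subsection{Motivation}
Calegari and Walker \cite{CW} proposed a theory of character varieties for actions on the circle, with rotation numbers in place of traces. Its basic problem is to describe the set of possible triples $(\rot(a),\rot(b),\rot(w))$, which is equivalent to describing the ziggurat of $w$. For a linear group, the set of possible traces of finitely many words is semialgebraic, and questions such as the one above are decidable. Our theorem says that the nonlinear theory behaves differently, already for one positive word in two letters.

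\subsection{Positive words and ziggurats}
Positive words are the best understood case. For rational $r,s$ the number $R(w;r,s)$ is rational and computable, and each superlevel set at a rational height meets the unit square in a finite rational polygon \cite{CW}. For $w=ab$ there is a closed formula, conjectured by Jankins--Neumann \cite{JN} and proved by Naimi \cite{Naimi}:
\begin{equation}\label{eq:JN}
R(ab;r,s)=\sup\Big\{\frac{p_1+p_2+1}{q}\;:\;\frac{p_1}q\le r,\ \frac{p_2}q\le s\Big\}.
\end{equation}
Massoni--Zung \cite{MZ} have recently found similar staircases for foliations transverse to flows on $3$-manifolds.

\subsection{Self-similarity and fringes}
Gordenko \cite{Gordenko} showed that the vertices of the $ab$-ziggurat are self-similar under integral projective transformations. Chowdhury \cite{Chowdhury} found an explicit formula for the \emph{fringe} of any positive word, that is, for its ziggurat as $s\to1$ from below, and deduced a partial self-similarity there. He points out that beyond the case of $ab$ no formula for a whole ziggurat had been found or conjectured, that global self-similarity is not visible, and that the known algorithm is exponential in the denominators of $r$ and $s$.

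We show that these limitations are real. They appear as $(r,s)$ approaches a point $(1/N,1/N)$ from below. Near a fringe $b$ is almost central, and the limiting group is abelian. Near $(1/N,1/N)$ the limiting group is a free product of two cyclic groups, and this leaves room for computation.

\subsection{Statement of results}
Background is collected in \S\ref{sec:background}. In \S\ref{sec:domino} we prove our main technical result, the Domino Theorem. It turns any set of Wang tiles into a positive word whose ziggurat lies below a certain plane near $(1/N,1/N)$, and touches that plane at points corresponding to periodic tilings.

In \S\ref{sec:examples} we apply it to two tile sets. The first gives the Undecidability Theorem; in fact the points of contact span a cone with an edge of non-computable slope. The second gives the following.

\begin{hard}
There is a positive word $w$ for which the problem of deciding whether $R(w;r,s)\ge t$, for rational $r,s,t$ written in binary, is $\NEXP$-complete.
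\end{hard}

In \S\ref{sec:noformula} we deduce, with no complexity-theoretic assumption, that this word has no formula like \eqref{eq:JN}, and that its set of contact points along the diagonal has no projective self-similarity at $1/N$. Our words are computable but extremely long, and we make no claim about short words.

\section{Background}\label{sec:background}

\subsection{Rotation numbers}
For $g,h\in G$ write $g<h$ if $g(x)<h(x)$ for all $x$. We use the following standard facts \cite[\S11.1]{KH}. Rotation number is monotone and invariant under conjugation. If $\rot(g)<0$ then $g<\mathrm{id}$. If $\rot(g)=k/l$ then $g^l(x)=x+k$ for some $x$. If $g<h$ and $\rot(g)=\rot(h)$, then this number is rational.

From \cite[\S\S2--3]{CW} we need that the maximum defining $R$ is attained, and that for positive $w$ the function $R$ is non-decreasing in $r$ and in $s$. We also need the following.

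\begin{theorem}[Calegari--Walker]\label{thm:CW}
Let $w$ be a positive word involving both letters, and let $r,s$ be rational with denominators $q_1,q_2$. Then $R(w;r,s)$ is rational with denominator at most $\min(q_1,q_2)$. It is the maximum, over all cyclic arrangements of $q_1$ symbols $X$ and $q_2$ symbols $Y$, of the rotation number of an explicit monotone self-map of the arrangement.
\end{theorem}

A subset of $\R$ is \emph{periodic} if it is discrete and invariant under $z$. A set $Y$ has \emph{density} $P$ if $|Y\cap[-x,x]|/2x\to P$ as $x\to\infty$. Elements of $G$ preserve density.

\subsection{Wang tiles}
A \emph{tile set} is a finite set $\tau$ together with two relations, saying which tile may follow which in direction $1$ (horizontal) and in direction $2$ (vertical). Some tiles are declared \emph{shaded}.

\begin{definition}
A \emph{cyclic tiling of length $Q$} is a map $T:\Z/Q\to\tau$ for which there are integers $k_1,k_2$ such that $T(n+k_\epsilon)$ may follow $T(n)$ in direction $\epsilon$, for all $n$ and for $\epsilon=1,2$. Its \emph{shaded places} are the $n\in\Z/Q$ for which $T(n)$ is shaded.
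\end{definition}

For each $n$, the map $(i,j)\mapsto T(n+ik_1+jk_2)$ is then a doubly periodic tiling of the plane. Berger \cite{Berger} constructed a tile set which tiles the plane, but not periodically.

\section{Tilings and ziggurats}\label{sec:domino}

\subsection{Statement of the Domino Theorem}

\begin{theorem}[Domino Theorem]\label{thm:domino}
From a tile set $\tau$ one can compute a positive word $w$ and positive integers $N,M,D$, with $N$ even and $M>N$, which have the following properties. For real $P,Q>0$ put
\begin{equation}\label{eq:rs}
r=\frac1N-\frac1{MP},\qquad s=\frac1N-\frac1{MQ}.
\end{equation}
\begin{enumerate}
\item $R(w;r,s)\le Ms+D$.
\item If equality holds, then $Q$ is an integer and $\tau$ has a cyclic tiling of length $Q$ with at most $P-Q$ shaded places.
\item If such a tiling exists, if $P$ and $Q$ are integers prime to $N$, and if $P\le2Q$, then equality holds.
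\end{enumerate}
\end{theorem}

\subsection{Proof of the Domino Theorem}
We pass through an intermediate problem about the order of points on the line. The principle that an extremal rotation number forces periodic orbits to interleave is used in \cite{CW,Chowdhury,Mann}.

\begin{definition}
Let $c_1,\dots,c_m$ be words in a free group $F_d$, each $c_j$ having a \emph{type} $u_j\in\{a,b\}$. An \emph{interleaving of size $(P,Q)$} consists of a homomorphism $F_d\to G$, a set $Y_a$ of density $P$, a periodic set $Y_b$ with $Q$ points per period, and an increasing sequence $(x_i)_{i\in\Z}$ with $x_{i+mQ}=x_i+1$, such that
\[(x_{i-1},x_i]\ \text{ meets }\ c_jY_{u_j}\quad\text{whenever } i\equiv j \pmod m.\]
It is \emph{$K$-standard} if $P$ is an integer with $Q\le P\le2Q$, the generators of $F_d$ act by $K$-bi-Lipschitz maps, and
\[Y_a=\tfrac1P\Z,\qquad Y_b=\tfrac1Q\Z,\qquad x_i=\frac{i+1/2}{mQ},\qquad \frac i{mQ}\in c_jY_{u_j}\ \text{ for } i\equiv j.\]
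\end{definition}

We first convert tilings into interleavings, and then interleavings into values of $R$.

\subsubsection{From tilings to interleavings}

\begin{proposition}\label{prop:tiles}
From $\tau$ one can compute typed words $c_1,\dots,c_m$, at least two of them of type $b$, and a constant $K$, with the following properties.
\begin{enumerate}
\item If there is an interleaving of size $(P,Q)$, then $\tau$ has a cyclic tiling of length $Q$ with at most $P-Q$ shaded places.
\item If such a tiling exists and $P\le2Q$ is an integer, then there is a $K$-standard interleaving of size $(P,Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The words.} We use letters $\beta,\gamma,\delta,p,q,t_1,t_2$, a letter $\alpha_T$ for each tile $T$, and further letters introduced below. A \emph{literal} is an ordered pair of words, and a \emph{clause} is a list of literals. Our clauses are:
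\begin{itemize}
\item[(C1)] the list of all $(\alpha_T,\beta)$ with $T\in\tau$;
\item[(C2)] $(t_\epsilon\beta,t_\epsilon\alpha_T),\ (\beta,\alpha_{T'})$, whenever $T'$ may not follow $T$ in direction $\epsilon$;
\item[(C3)] $(\beta,\alpha_T),\ (q,p)$, for each shaded $T$.
\end{itemize}
For each occurrence $\ell$ of a literal in a clause take a new letter $\sigma_\ell$, and write $\nu^\ell=\sigma_\ell^{-1}\gamma\sigma_\ell\nu$ for any word $\nu$. Now list the following formal \emph{conditions}:
\begin{enumerate}[(i)]
\item $\delta\prec q$ and $p\prec\delta$;
\item $t_\epsilon\prec t_\epsilon\beta$ and $t_\epsilon\prec t_\epsilon\alpha_T$, for all $\epsilon$ and $T$;
\item $\sigma_\ell\prec\sigma_\ell\nu$, \ $\gamma\prec\gamma\sigma_\ell\nu$ and $\sigma_\ell\prec\sigma_\ell\nu^\ell$, for each $\ell$ and both words $\nu$ of $\ell$;
\item $\mu_i^{\ell_i}\prec\nu_{i+1}^{\ell_{i+1}}$, for each clause, whose literals $\ell_i=(\mu_i,\nu_i)$ are indexed cyclically.
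\end{enumerate}
If the $k$th condition is $\mu\prec\nu$, take a new letter $h_k$ and put
\[c_{3k-2}=h_k,\qquad c_{3k-1}=h_k\mu,\qquad c_{3k}=h_k\nu.\]
The two words of the form $h_k\delta$ have type $a$. All others have type $b$.

Given an action and sets $Y_a$ and $Y_b=\{y_n\}$, call $(y_n,y_{n+1})$ the $n$th \emph{cell}. The \emph{$\nu$-points} are the points of $\nu Y_b$, except that the $\delta$-points are those of $\delta Y_a$. We say that $\mu\prec\nu$ \emph{holds} if every cell contains a $\mu$-point to the left of a $\nu$-point. When every cell contains exactly one $\nu$-point, we write $\nu[n]$ for the one in the $n$th cell. A literal $(\mu,\nu)$ is \emph{true at $n$} if $\mu[n]<\nu[n]$.

\smallskip
\emph{Proof of (1).} Suppose the $k$th condition is $\mu\prec\nu$. In one period there are $Q$ intervals $(x_{i-1},x_i]$ with $i\equiv3k-2$, and $Q$ points of $h_kY_b$. So these intervals contain one such point each, and there are no others. Between consecutive points of $h_kY_b$ we therefore find the image under $h_k$ of a $\mu$-point, and then that of a $\nu$-point. Thus all conditions hold. By counting, $\nu[n]$ is defined for each word $\nu\neq\delta$ occurring in a condition.

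Suppose that $g\prec g\nu$ holds. Then $gY_b$ and $g\nu Y_b$ alternate, so $\nu[n]$ is defined. By monotonicity there is an integer $k(g)$ with $g(y_n)=g[n+k(g)]$ for all $n$. The point $g(\nu[n])$ is the first $g\nu$-point after $g(y_n)$, so
\begin{equation}\label{eq:carry}
g(\nu[n])=(g\nu)[n+k(g)].
\end{equation}
Applying this three times, we get from (iii) that
\[\nu^\ell[n+k(\gamma)]=\sigma_\ell^{-1}\gamma\sigma_\ell(\nu[n]).\]
It matters here that the shift $k(\gamma)$ is the same for all $\ell$.

Suppose that every literal of some clause is false at $n$. Then in the cell $n+k(\gamma)$ we have, by (iv),
\[\nu_i^{\ell_i}\le\mu_i^{\ell_i}<\nu_{i+1}^{\ell_{i+1}}\quad\text{for all } i.\]
This is impossible, since the indices are cyclic. So every clause has a true literal at every $n$.

By (C1) we can let $T(n)$ be the first tile $T$ with $\alpha_T[n]<\beta[n]$. By (ii), \eqref{eq:carry} and (C2), this is a cyclic tiling of length $Q$, with $k_\epsilon=k(t_\epsilon)$. By (i) every cell contains a $\delta$-point. If $T(n)$ is shaded then $q[n]<p[n]$ by (C3), and so by (i) the $n$th cell contains at least two. The $\delta$-points have density $P$, so there are at most $P-Q$ shaded places.

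\smallskip
\emph{Proof of (2).} Rescale the line so that the period is $Q$, $Y_b=\Z$ and $Y_a=(Q/P)\Z$. Each letter will be affine between the points where we prescribe it. Choose $P-Q$ residues mod $Q$, including the shaded places, and call the corresponding cells \emph{double}.

Put $\beta(n)=n+0.5$. Put $\alpha_T(n)=n+0.4$ if $T=T(n)$, and $\alpha_T(n)=n+0.6$ otherwise. Let $t_\epsilon$ be translation by $k_\epsilon+0.1$. In a double cell put $q(n)=n+0.4$ and $p(n)=n+0.6$, and mark the points $n+0.3$ and $n+0.7$. In any other cell exchange the values of $p$ and $q$, and mark $n+0.5$. Let $\delta$ map $Y_a$ onto the marked points; its slopes lie in $[0.4,2]$. Then (i) and (ii) hold, and every clause has a true literal at every $n$. The points belonging to literals lie in the interior of $I+\Z$, where $I=[0.2,0.8]$.

Choose disjoint closed intervals $I_\ell\subset I$. Let $\sigma_\ell$ send $n$ to $n+0.1$ and map $I+n$ affinely onto $I_\ell+n$. Let $\gamma$ send $n$ to $n+0.1$ and preserve each $I_\ell+n$. Then (iii) holds, and we are still free to choose the increasing homeomorphisms $\sigma_\ell^{-1}\gamma\sigma_\ell$ of $I+n$, independently for each $\ell$ and each $n$ mod $Q$.

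Fix a clause and a cell, and renumber the literals cyclically so that the last one is true there. Send the pairs of points of the other literals into disjoint subintervals of $I+n$, arranged from left to right. Send the first point of the last literal to the left of all of these, and its second point to the right. Now (iv) holds.

Finally, if the $k$th condition is $\mu\prec\nu$, let $h_k$ send $n$ and the two points witnessing the condition in the $n$th cell to
\[n+\tfrac{3k-2}m,\qquad n+\tfrac{3k-1}m,\qquad n+\tfrac{3k}m.\]
On each cell, every letter other than $\delta$ is, up to translation, one of a finite list of piecewise linear maps depending only on $\tau$. So we can compute a common bi-Lipschitz constant $K$.
\end{proof}

\subsubsection{Reduction to two generators of finite order}
The next lemma is a version, with Lipschitz bounds, of a familiar way of storing many homeomorphisms in one; compare \cite{Galvin,CF,LRM}. Our convention is $[x,y]=xyx^{-1}y^{-1}$.

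\begin{lemma}\label{lem:encode}
From $d$ and $K$ one can compute integers $N',K'$ and words $\psi_0,\dots,\psi_d$ in two letters with the following property. Let $\rho$ be the rotation through $1/N'$ of a turn. For any $K$-bi-Lipschitz orientation-preserving circle homeomorphisms $g_1,\dots,g_d$, there is a $K'$-bi-Lipschitz one $f$ such that
\[\psi_0(f\rho f^{-1},\rho)=f,\qquad \psi_i(f\rho f^{-1},\rho)=g_i\quad(1\le i\le d).\]
\end{lemma}

\begin{proof}
Assume $K\ge4$. Put $t=4d+5$, $H=50t$ and $N'=8H$. We work on $\R/N'\Z$, so that $\rho(x)=x+1$. Call $[10n-3,10n+6]$ the $n$th \emph{slot}, and $[-3,20t+6]+kH$ the $k$th \emph{block}. Let $\lambda$ be the identity from block $0$ through block $2$, translation by $H$ on block $3$, and affine on the two remaining arcs. It is $4$-bi-Lipschitz. Add it to the list of the $g_i$.

Each of these $d+1$ maps is the $N'$th power of a rotation by at most $1/2$, composed with a map fixing $0$. So it suffices to express $2d+2$ maps $g$ that are $K$-bi-Lipschitz and satisfy $|g(0)|\le1/2$.

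Given such a $g$, let $g'$ agree with $g$ on $[-1/K,1/K]$, be the identity outside $[-2,2]$, and be affine on the two intervals in between. Then $g''=g'^{-1}g$ is supported in $[1/K,N']$. Fix a piecewise linear $h$ supported in $[0,2]$ with $h(1/K)=1+1/K$. Put
\[h_k=\rho^kh\rho^{-k},\qquad \kappa=h_{N'-2}\cdots h_1h_0.\]
Then $\kappa$ maps $[1/K,N']$ into $[N'-1,N']$, so $\kappa g''\kappa^{-1}$ is supported in $[-1,0]$. Let $p_1,\dots,p_t$ be the map $h$ together with all the maps $g'$ and $\kappa g''\kappa^{-1}$. They are supported in $[-2,2]$, their bi-Lipschitz constants have a computable bound, and $\lambda$ and the $g_i$ are fixed words in them and $\rho$.

Let $\sigma$ be supported in slot $0$, equal to $x\mapsto(x+6)/2$ on $[-2,6]$, and affine on $[-3,-2]$. The intervals $\sigma^k[-2,2]$, $k\ge0$, have disjoint interiors. So $\tilde p_i=\prod_{k\ge0}\sigma^kp_i\sigma^{-k}$ is a homeomorphism supported in slot $0$. It has the same bi-Lipschitz constant as $p_i$, and $[\tilde p_i,\sigma]=p_i$. Define
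\[\phi_0=\sigma\prod_{i=1}^t\rho^{10(t+i)}\tilde p_i\rho^{-10(t+i)},\qquad \phi_k=\rho^{kH}\phi_0\rho^{-kH},\qquad f=\phi_0\phi_1^{-1}.\]
The map $\phi_k$ is supported in block $k$, and $f$ has a computable bi-Lipschitz bound. Consider the element
\[y=(f\rho f^{-1})^{2H}\rho^{-2H}=\phi_0\phi_1^{-1}\phi_2^{-1}\phi_3.\]
Its conjugate $y'=\rho^{-3H}y\rho^{3H}$ is supported in slots with numbers in
\[[-15t,-3t]\cup\{0\}\cup[t+1,2t].\]
Its conjugate $y_i=\rho^{-10(t+i)}y\rho^{10(t+i)}$ is supported in slots with numbers in
\[[-2t,t-1]\cup[3t,16t].\]
Modulo $40t$ these sets share only $0$. In slot $0$ we have $y_i=\tilde p_i$ and $y'=\sigma$. Hence $[y_i,y']=p_i$, and so $\lambda$ and the $g_i$ are fixed words in $f\rho f^{-1}$ and $\rho$. So is $f$, because $[y,\lambda]=\phi_3\phi_4^{-1}=\rho^{3H}f\rho^{-3H}$.
\end{proof}

\subsubsection{The positive word}\label{sss:word}
Take $c_1,\dots,c_m\in F_d$ and $K\ge 2$ from Proposition~\ref{prop:tiles}. Apply Lemma~\ref{lem:encode} for $d+3$ homeomorphisms, and put $N=2N'$. Let $b_0$ be translation by $1/N$, so that $b_0^2$ lifts $\rho$.

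Let $e\in G$ be the odd function with slope $1/2$ on $[0,1/3]$ and slope $2$ on $[1/3,1/2]$. The integers are its attracting fixed points, and the half-integers are its repelling ones. Write $Q_a=P$ and $Q_b=Q$, and put $e_u(x)=e(Q_ux)/Q_u$ for $u\in\{a,b\}$.

Suppose for a moment that we have a $K$-standard interleaving, in which the generators act by $g_1,\dots,g_d$. Applied to $g_1,\dots,g_d,e_a,e_b,b_0$, the lemma gives a map $f$, which we lift to $G$. Put $a_0=fb_0f^{-1}$. Call a word \emph{even} if it is written as a product of factors $a^{\pm2}$ and $b^{\pm2}$. Substituting $(a^2,b^2)$ in the $\psi_i$, we obtain even words
\[\hat g_1,\dots,\hat g_d,\quad \hat e_a,\quad \hat e_b,\quad \hat b_0,\quad \hat f,\quad\text{and}\quad \hat a_0=\hat f\hat b_0\hat f^{-1}.\]
At $(a_0,b_0)$ they evaluate to the maps they are named after, up to powers of $z$. We can also compute an integer $\Lambda$ such that $f$, all powers of $a_0$, and all the maps $c_j(g_1,\dots,g_d)$ are $\Lambda$-bi-Lipschitz. The even words and $\Lambda$ depend only on $\tau$, and are defined whether or not an interleaving exists.

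Put $\eta=1/(200mN^2\Lambda^5)$, and choose $k$ with $e^k(1/2-\eta)\le\eta$. Define the following words, without reducing them:
\[E_a=\hat e_a^{\,k}\hat f^{-1}\hat b_0^{-1}b,\qquad E_b=\hat e_b^{\,k}\hat a_0^{-1}a,\qquad v_j=c_j(\hat g_1,\dots,\hat g_d)\,E_{u_j}.\]
Define also
\[J=\sum_j|v_j|,\quad C=6J\Lambda^{J+2},\quad L=8N^2C,\quad M=NL,\quad D=J+(m-1)L.\]
For any word $v$, let $v^+$ be the positive word obtained by replacing each $a^{-1}$ by $a^{N-1}$ and each $b^{-1}$ by $b^{N-1}$. Our word is
\[w=w_1w_2\cdots w_m,\qquad\text{where}\quad w_j=v_j^+\,u_j^M\,(v_j^{-1})^+.\]
Note that, with $s$ as in \eqref{eq:rs},
\begin{equation}\label{eq:height}
Ms+D=J+mL-1/Q.
\end{equation}

\subsubsection{The upper bound and the case of equality}
We prove parts (1) and (2) of the theorem. Let $a,b\in G$ have the rotation numbers \eqref{eq:rs}. Put
\[\gamma_u=z^{-L}u^M,\qquad U_j=v_j\gamma_{u_j}v_j^{-1},\qquad W=U_1\cdots U_m.\]
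Since $\rot(\gamma_u)=-1/Q_u$, every $U_j$ is less than the identity. Hence $W<U_j$ for every $j$, and $\rot(W)\le-1/Q$.

Since $r,s<1/N$, we have $a^{N-1}<za^{-1}$ and $b^{N-1}<zb^{-1}$. The words $v_j^{\pm1}$ contain $J$ inverse letters in total. Therefore $w\le z^{J+mL}W$, and by \eqref{eq:height} this proves (1).

Suppose that $\rot(w)=Ms+D$. Then $\rot(W)=-1/Q=\rot(U_j)$ for $j$ of type $b$. Since $W<U_j$, this number is rational, say $-h/l$ in lowest terms with $h,l>0$. Choose $x_0$ with $W^l(x_0)=x_0-h$, and define $x_i$ for all $i\in\Z$ by
\[x_{i-1}=U_j(x_i)\quad\text{for } i\equiv j\pmod m.\]
This sequence is increasing, and $x_{i+ml}=x_i+h$.

Let $Y$ be the lift to $\R$ of a periodic orbit of $\gamma_b$ on the circle. It has $l$ points per period, and each interval $(\gamma_b(y),y]$ contains exactly $h$ of them. So for $j$ of type $b$, each interval $(x_{i-1},x_i]$ with $i\equiv j$ contains exactly $h$ points of $v_jY$. These account for all $hl$ points of $v_jY$ in $(x_0,x_0+h]$. Thus for two indices $j,j'$ of type $b$, the sets $v_jY$ and $v_{j'}Y$ are disjoint, and alternate in runs of exactly $h$ points. This pattern is invariant under $z$, so $h$ divides $l$. Hence $h=1$, and $Q=l$ is an integer.

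Let $Y'\subset\R$ be any orbit of $\gamma_a$. It has density $P$, and for $j$ of type $a$ each $(x_{i-1},x_i]$ with $i\equiv j$ meets $v_jY'$. So the elements $\hat g_i(a,b)$, the sets $Y_a=E_aY'$ and $Y_b=E_bY$, and the sequence $(x_i)$ form an interleaving of size $(P,Q)$. Now (2) follows from Proposition~\ref{prop:tiles}.

\subsubsection{Attaining the bound}
We prove part (3). By Proposition~\ref{prop:tiles} there is a $K$-standard interleaving of size $(P,Q)$, and we use the notation of \S\ref{sss:word}. The pair $(a_0,b_0)$ satisfies $a_0^N=b_0^N=z$. We first deform it to a pair $(a_1,b_1)$ with the same squares. We then slow that pair down to a pair $(a_2,b_2)$ with the required rotation numbers.

For $u\in\{a,b\}$ let $\bar u$ be the other letter. Put $f_a=f$ and $f_b=\mathrm{id}$, so that $u_0=f_ub_0f_u^{-1}$. In this subsection $u_0,u_1,u_2$ denote the three successive values of the letter $u$, and we call $u$ the type of the word $c_j$ under consideration.

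\smallskip
\emph{Step 1: deforming the square roots.} Put
\[\xi^u_n=\frac{n+1/2}{Q_u},\qquad \Delta^u_n=f_u\Big[\xi^u_n-\frac\eta{Q_u},\ \xi^u_n+\frac\eta{Q_u}\Big].\]
Let $\Omega_u$ be the union of the images of the open intervals $(\xi^u_n-2\eta/Q_u,\,\xi^u_n+2\eta/Q_u)$ under the maps $\bar u_0^{\,i}f_u$, $0\le i<N$. It is invariant under $\bar u_0$. These maps are $\Lambda^2$-bi-Lipschitz, and $Q\le Q_u\le2Q$. So an interval of length $1/Q$ meets at most $4N\Lambda^2$ of the images, and each has length at most $4\Lambda^2\eta/Q$. By the choice of $\eta$, every component of $\Omega_u$ is shorter than
\[\varepsilon=\frac1{10\Lambda NQ}.\]

The infinite cyclic group $\langle\bar u_0\rangle$ permutes these components freely. Choose an increasing homeomorphism without fixed points on one component in each orbit. Extend it to a homeomorphism $\theta_u$ of $\R$, equal to the identity off $\Omega_u$, by the rule
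\[\bar u_0\theta_u\bar u_0^{-1}=\theta_u^{-1}.\]
Since $N$ is even, $\theta_u$ commutes with $\bar u_0^N=z$. For positive integers $\nu_a,\nu_b$ to be chosen in Step 3, put
\[a_1=a_0\theta_b^{\nu_b},\qquad b_1=b_0\theta_a^{\nu_a},\qquad \Gamma^u_n=\theta_u^{-\nu_u}\Delta^u_n.\]
Then $u_1^2=u_0^2$. So $u_1^N=z$, and even words take the same values at $(a_1,b_1)$ as at $(a_0,b_0)$. Up to a power of $z$, we therefore have at $(a_1,b_1)$
\begin{equation}\label{eq:vj}
v_j=c_j\,e_u^k\,f_u^{-1}\,\theta_u^{\nu_u},\qquad\text{where $u$ is the type of } c_j.
\end{equation}

The maps $\theta_a,\theta_b$ and their powers move points by less than $\varepsilon$. So $u_1^i\Gamma^u_n$ is the image under $u_0^i$ of an interval within $2\varepsilon$ of $f_u(\xi^u_n)$. It follows that $f_u^{-1}u_1^i\Gamma^u_n$ lies within $2\Lambda\varepsilon<1/(2NQ_u)$ of $\xi^u_n+i/N$.

As $Q_u$ is prime to $N$, the points $\xi^u_n+i/N$ with $n\in\Z$ and $0\le i<N$ run exactly once through a coset of $\frac1{NQ_u}\Z$. So the intervals $u_1^i\Gamma^u_n$ are disjoint and are ordered like these points. Call the components of their complement \emph{$u$-bins}. There are $NQ_u$ bins per period, and exactly $N$ between $\Gamma^u_{n-1}$ and $\Gamma^u_n$. Each has length at most $\Lambda/Q$, and $u_1$ shifts the sequence of bins by $Q_u$ places.

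\smallskip
\emph{Step 2: the paths.} Let $i\equiv j\pmod m$, and let $u$ be the type of $c_j$. There is a unique $n$ with $c_j(n/Q_u)=i/(mQ)$. Let $\lambda_i^+$ be the left endpoint of $\Gamma^u_n$, and $\lambda_i^-$ the right endpoint of $\Gamma^u_{n-1}$. Let $x_i^\pm$ be the image of $\lambda_i^\pm$ under the right side of \eqref{eq:vj}. By the choice of $k$, these points are within $\Lambda\eta/Q<1/(2mQ)$ of $i/(mQ)$. Thus
\[x_{i-1}<x_i^-<x_i^+<x_i.\]
At $(a_1,b_1)$ we have
\begin{equation}\label{eq:paths}
(v_j^{-1})^+(x_i^+)=\lambda_i^++n_1,\qquad v_j^+(\lambda_i^-)=x_i^-+n_2,
\end{equation}
for integers $n_1,n_2$ with $n_1+n_2=|v_j|$. Applying these two positive words one letter at a time gives two \emph{paths}, made up of $a$-steps and $b$-steps.

Write $v_j=v_j'\bar u$ with $v_j'$ even. Let $S$ be the list of the points $v''\bar u_1(\lambda_i^\pm)$, counted with multiplicity. Here $i$ runs over $\Z$, and $v''$ runs over the terminal segments of $v_j'$ that consist of whole factors, including the empty one. The point $\bar u_1(\lambda_i^\pm)$ is the image under $\bar u_0$ of an endpoint of $\Delta^u_n$ or $\Delta^u_{n-1}$. So $S$ is periodic and does not depend on $\nu_a,\nu_b$.

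The list $S$ splits into at most $2J$ families, each of which is a $\Lambda^{J+1}$-bi-Lipschitz image of part of a coset of $\frac1P\Z$ or $\frac1Q\Z$. Hence each bin contains at most $2J\cdot3\Lambda^{J+2}=C$ points of $S$.

Modulo $1$, the points of $S$ cut the paths into pieces. Each piece is a run of fewer than $2N$ steps by a single letter, and begins or ends at a point of $S$. So for either letter $u$, every $u$-step starts in the $u_1$-orbit of a point of $S$, and each point of $S$ accounts for at most $4N$ steps.

\smallskip
\emph{Step 3: choosing $\nu_a$ and $\nu_b$.} As $\nu_u\to\infty$, the compact interval $\Gamma^u_n$ converges to an endpoint of its component of $\Omega_u$, without ever containing that endpoint. So the intervals $\Gamma^u_n$ eventually miss any given periodic set.

As $\nu_a\to\infty$, the set $\langle b_1\rangle S=\langle b_0^2\rangle(S\cup b_0\theta_a^{\nu_a}S)$ converges to a periodic set $S_\infty$. Choose $\nu_b$ so that the $\Gamma^b_n$ miss $S_\infty$. This determines $a_1$. Then choose $\nu_a$ so large that the $\Gamma^a_n$ miss $\langle a_1\rangle S$ and the $\Gamma^b_n$ miss $\langle b_1\rangle S$. Now every $u$-step starts inside a $u$-bin.

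\smallskip
\emph{Step 4: slowing down.} We perturb the paths, periodically in $i$, so that every $u$-step $y\to y'$ satisfies $y'<u_1(y)$. For the first path in \eqref{eq:paths}, keep the last point and work backwards, raising each point slightly. For the second, keep the first point and work forwards, lowering each point slightly. Do this so gently that the first path starts below $x_i$, the second ends above $x_{i-1}+n_2$, and each \emph{slack interval} $(u_1^{-1}(y'),y)$ lies in the $u$-bin where the unperturbed step started.

Mark two points in the slack interval of each $u$-step, periodically, and then mark their $u_1$-orbits. On the circle, the orbit of a bin consists of $N$ bins. These contain at most $NC$ points of $S$, which account for at most $4N^2C$ steps. So each $u$-bin receives at most $8N^2C=L$ marks. Add further $u_1$-orbits until each bin has exactly $L$.

We obtain an increasing sequence $(\zeta_l)_{l\in\Z}$ with $MQ_u$ points per period and $u_1(\zeta_l)=\zeta_{l+LQ_u}$. Exactly $M$ of its points lie between $\Gamma^u_{n-1}$ and $\Gamma^u_n$, and none lies in these intervals. Define $u_2\in G$ by
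\[u_2(\zeta_l)=\zeta_{l+LQ_u-1},\]
and between these points by $t\mapsto t^\kappa$, where each gap is identified affinely with $[0,1]$ and $\kappa>0$ is small. Then $\rot(u_2)=1/N-1/(MQ_u)$, as required by \eqref{eq:rs}.

If $y\to y'$ is a $u$-step, its slack interval contains two consecutive points $\zeta_{l-1},\zeta_l$. Hence
\[u_2(y)>u_2(\zeta_l)=u_1(\zeta_{l-1})>y'.\]
Moreover, $z^{-L}u_2^M$ sends $\zeta_l$ to $\zeta_{l-M}$. So it maps the gap containing $\Gamma^u_n$ onto the gap containing $\Gamma^u_{n-1}$, by $t\mapsto t^{\kappa^M}$. For $\kappa$ small enough we get $u_2^M(\lambda_i^+)>\lambda_i^-+L$ for all $i$ of type $u$, since these are finitely many inequalities up to translation.

Following the first path, then $u^M$, then the second path, we conclude that at $(a_2,b_2)$
\[w_j(x_i)>x_{i-1}+|v_j|+L\quad\text{whenever } i\equiv j\pmod m.\]
Therefore $w(x_i)>x_{i-m}+J+mL=x_i+J+mL-1/Q$ for all $i$ divisible by $m$. Iterating gives $\rot(w)\ge J+mL-1/Q$. By \eqref{eq:height} and part (1), this proves (3), and with it the Domino Theorem. \qed

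\section{Two examples}\label{sec:examples}

Let $\mathcal M$ be a nondeterministic one-tape Turing machine whose input is a pair of integers written in binary. Say that $(n,j)$ is \emph{accepted in time} if $n$ is odd, $0\le j\le n$, and $\mathcal M$ has an accepting run on $(n,j)$ of fewer than $n$ steps.

The following lemma adapts standard constructions for the periodic domino problem, which was shown to be undecidable in \cite{GK}. The use of an aperiodic layer to force a grid follows Jeandel--Vanier \cite{JV}, and the use of a counter follows Gottesman--Irani \cite{GI}.

\begin{lemma}\label{lem:machine}
For each $\mathcal M$ there is a tile set $\tau$ with the following properties.
\begin{enumerate}
\item If $(n,j)$ is accepted in time, then $\tau$ has a cyclic tiling of length $n(n+2)$ in which the proportion of shaded places is $j/n$.
\item If $\tau$ has a cyclic tiling of length $Q$ with at most $\lambda Q$ shaded places, then some pair $(n,j)$ with $n(n+2)\mid Q$ and $j/n\le\lambda$ is accepted in time.
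\end{enumerate}
\end{lemma}

\begin{proof}
We describe finitely many local rules for labelling $\Z^2$. Taking large square patterns as tiles turns them into a tile set with the same tilings and periods.

Some entire rows and columns are \emph{marked}. Along every diagonal $t\mapsto(i+t,i'+t)$ we require:
\begin{itemize}
\item if marked columns are met at times $t<t'$, then a marked row is met at some time in $[t+1,t'-2]$;
\item if marked rows are met at times $t<t'$, then a marked column is met at some time in $[t,t'+1]$.
\end{itemize}
Each rule is made local by one extra bit, recording whether the required mark has been seen since the last mark of the other kind. Every position also carries a tile from Berger's aperiodic set. It must match its right neighbor unless it is in a marked column, and its upper neighbor unless it is in a marked row.

A doubly periodic labelling must have marks, and then by the two rules it has marks of both kinds. Let $g$ be any gap between consecutive marked columns, and $g'$ any gap between consecutive marked rows. Applied to all diagonals, the first rule gives $g'\le g-2$ and the second gives $g\le g'+2$. So for some $n$ the marks divide the plane into rectangles with $n$ rows and $n+2$ columns. Conversely, such a grid satisfies both rules.

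In each rectangle, every row is either entirely shaded or entirely unshaded. The $i$th row from the bottom carries the binary expansions of $i$ and of the number of shaded rows among the first $i$. This is a local condition, since carries can be passed along a row. The top row thus displays $(n,j)$, where $j$ is the number of shaded rows. A last layer carries the space-time diagram of a run of $\mathcal M$ on this input, read downwards. The run must accept by the time it reaches the bottom row.

For (1), fill all rectangles in the same way. The resulting tiling factors through $\Z/(n+2)\times\Z/n$, which is cyclic because $n$ is odd.

For (2), one of the plane tilings $(i,i')\mapsto T(n_0+ik_1+i'k_2)$ has shaded proportion at most $\lambda$, and hence so does one of its rectangles. The kernel of $(i,i')\mapsto ik_1+i'k_2\in\Z/Q$ preserves the grid. So $\Z/(n+2)\times\Z/n$ is a quotient of a subgroup of $\Z/Q$. Hence $n$ is odd and $n(n+2)\mid Q$.
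\end{proof}

\begin{theorem}[Undecidability Theorem]\label{thm:undec}
Let $\omega\in(0,1)$ be the limit of a computable strictly decreasing sequence of rationals. There are a positive word $w$ and integers $N,M,D$ such that, for rational $\lambda\in(0,1)$, the open segment
\[S_\lambda=\Big\{(r,s,Ms+D)\;:\;0<s<\tfrac1N,\ \ \tfrac1N-s=(1+\lambda)\big(\tfrac1N-r\big)\Big\}\]
meets the ziggurat of $w$ if and only if $\lambda>\omega$. In particular, there is a positive word for which no algorithm decides whether an open segment with rational endpoints meets its ziggurat.
\end{theorem}

\begin{proof}
Let $\mathcal M$ compute the terms $\omega_1,\omega_2,\dots$ of the sequence, and accept $(n,j)$ as soon as it finds one with $\omega_i\le j/n$. Apply Lemma~\ref{lem:machine} and the Domino Theorem. In the coordinates \eqref{eq:rs}, the segment $S_\lambda$ lies over the line $P=(1+\lambda)Q$.

If $S_\lambda$ meets the ziggurat, there is a cyclic tiling of some length $Q$ with at most $\lambda Q$ shaded places. So some pair with $j/n\le\lambda$ is accepted, and $\lambda>\omega$.

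Conversely, suppose $\omega<\lambda'<\lambda$. For large $n$ the machine accepts $(n,\lfloor\lambda'n\rfloor)$ in a number of steps polynomial in $\log n$. Take $n\equiv-1\pmod N$ large. Then $n$ is odd, $Q=n(n+2)$ is prime to $N$, and there is a cyclic tiling of length $Q$ with at most $\lambda'Q$ shaded places. As $Q$ is large, there is an integer $P$ prime to $N$ with $(1+\lambda')Q\le P\le(1+\lambda)Q$. Equality holds at $(P,Q)$ in the Domino Theorem. Since $R$ is non-decreasing in $r$, it also holds at $((1+\lambda)Q,Q)$. This gives a point of $S_\lambda$ on the ziggurat.

For the last statement take $\omega=\frac12-\sum_i4^{-h_i}$, where $h_1,h_2,\dots$ is a computable enumeration, without repetitions, of a non-recursive set of positive integers. An algorithm deciding whether $\lambda>\omega$ would compute the digits of $\omega$, and hence that set.
\end{proof}

\begin{theorem}[Hardness Theorem]\label{thm:hard}
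There is a positive word $w$ for which deciding whether $R(w;r,s)\ge t$, for rational $r,s,t$ written in binary, is $\NEXP$-complete. The problem is already $\NEXP$-hard on the line $r=s<1/N$, $t=Ms+D$, for suitable integers $N,M,D$.
\end{theorem}

\begin{proof}
The problem is in $\NEXP$ by Theorem~\ref{thm:CW}: guess the arrangement, and compute its rotation number.

By padding, there is a $\NEXP$-complete language $\mathcal L$ that is accepted nondeterministically in time $2^{O(l)}$ on strings of length $l$. Let $p_l$ be the $l$th prime, and put $\Pi_l=p_1\cdots p_l$. Read a string $x$ of length $l\ge2$ as an integer in $[0,2^l)$. Let $n_x$ be the unique integer with
\[\lfloor n_x/\Pi_l\rfloor=2^{l+2}+x,\qquad n_x\equiv-1\ \ (\mathrm{mod}\ \Pi_{l-1}),\qquad n_x\equiv0\ \ (\mathrm{mod}\ p_l).\]
It is odd and computable in polynomial time. Put $Q_x=n_x(n_x+2)$.

We claim that $Q_{x'}\mid Q_x$ only if $x'=x$. If $x'$ is longer than $x$, then $Q_{x'}>Q_x$. If they are distinct and of the same length, then $Q_x\ne Q_{x'}$ and $Q_x/Q_{x'}<2$. If $x'$ has length $l'<l$, then $p_{l'}$ divides $Q_{x'}$, while $Q_x\equiv-1\pmod{\Pi_{l-1}}$.

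Let $\mathcal M$ accept exactly the pairs $(n_x,0)$ with $x\in\mathcal L$, in time $2^{O(l)}$. Since $n_x\ge l!$, all but finitely many of these are accepted in time. Apply Lemma~\ref{lem:machine} and the Domino Theorem, with $P=Q=Q_x$. If $x$ is long enough then $Q_x$ is prime to $N$, and by the claim
\[x\in\mathcal L\iff R(w;s,s)\ge Ms+D,\quad\text{where } s=\frac1N-\frac1{MQ_x}.\]
This is a polynomial-time reduction.
\end{proof}

In particular, unless $\mathsf{EXP}=\NEXP$, this ziggurat cannot be evaluated in time polynomial in the denominators of $r$ and $s$.

\section{Failure of formulae and of self-similarity}\label{sec:noformula}

In this section $w,N,M,D$ are as in Theorem~\ref{thm:hard}. We use the fact that $\mathsf{NP}\ne\NEXP$, which follows from the nondeterministic time hierarchy theorem \cite[Ch.~3]{AB}.

By a \emph{Jankins--Neumann formula} for a word $v$ we mean an identity, valid for all rational $r,s\in[0,1)$, of the form
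\[R(v;r,s)=\sup\Big\{\frac pq\;:\;(p,q,p_1,q_1,p_2,q_2)\in\mathcal S,\ \ \frac{p_1}{q_1}\le r,\ \ \frac{p_2}{q_2}\le s\Big\}.\]
Here $\mathcal S\subset\Z^6$ is a finite union of sets, each defined by finitely many integral linear inequalities and congruences, and $q,q_1,q_2>0$ on $\mathcal S$. Formula \eqref{eq:JN} is an example.

\begin{corollary}
The word $w$ has no Jankins--Neumann formula.
\end{corollary}

\begin{proof}
Let $r$ and $t$ have denominators $l$ and $l'$. By Theorem~\ref{thm:CW}, we have $R(w;r,s)\ge t$ if and only if $R(w;r,s)>t-1/(ll')$. Given a formula, this would say that one of finitely many integer linear programs, of size polynomial in the input, is feasible. The problem of Theorem~\ref{thm:hard} would then lie in $\mathsf{NP}$.
\end{proof}

The self-similarities of fringes in \cite{Chowdhury} include projective maps $x\mapsto x/(1-cx)$, which fix a rational point and act on the steps accumulating there. We show that the points where our ziggurat touches its supporting line have no symmetry of this kind. Let
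\[\mathcal C=\{s<1/N\;:\;R(w;s,s)=Ms+D\}.\]
This is an infinite set that accumulates only at $1/N$.

\begin{corollary}
The only real projective transformation that fixes $1/N$ and preserves the germ of $\mathcal C$ at $1/N$ is the identity.
\end{corollary}

\begin{proof}
In the coordinate $Q$ of \eqref{eq:rs}, the set $\mathcal C$ is an infinite set of positive integers. Such a transformation has the form $Q\mapsto\lambda Q+c$ with $\lambda>0$. The numbers $\lambda$ and $c$ are rational, because it takes infinitely many integers to integers.

Suppose it is not the identity. Passing to its inverse if necessary, we may assume $\lambda Q+c>Q$ for large $Q$. Then $\mathcal C$ is the union of a finite set and finitely many forward orbits. Each orbit is an arithmetic progression or grows exponentially. So membership in $\mathcal C$ can be decided in polynomial time, contradicting Theorem~\ref{thm:hard}.
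\end{proof}

\end{document}
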